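\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Real}{\mathbb R}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\grad}{\nabla}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{An Elementary Proof of Uniqueness for Active Scalars\\ of Bounded Mean Oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Azzam and Bedrossian \cite{AB} that weak solutions of $\rho_t+\grad\cdot(\rho V\rho)=\Delta A(\rho)$ are unique in $L^2_tBMO_x\cap C_tL^{p_0}_x$.
The $\dot H^{-1}$ energy is built from the time integral of the flux, so that potential estimates, Hardy spaces and a separate treatment of the plane are not needed.
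The only property of $BMO$ we use is that lowering a non-negative function by a fixed multiple of its seminorm, and taking the positive part, removes at least half of its mass.
This is proved in a few lines, and the linear Gr\"onwall inequality then gives uniqueness.
The first moment hypothesis in two dimensions turns out to be unnecessary.
The same two lemmas also give the companion theorem for equations of surface quasi-geostrophic (SQG) type.
\end{abstract}

\section{Introduction}
An active scalar is a density which is carried by a velocity field that it generates itself.
The model case is the vorticity of a planar ideal fluid, for which Yudovich \cite{Yudovich63} proved uniqueness in $L^1\cap L^\infty$ by estimating the kinetic energy of the difference of two flows.
Vishik \cite{Vishik99} used Littlewood-Paley theory to reach a class containing $L^1\cap BMO$.
Azzam and Bedrossian \cite{AB} showed that the energy method also reaches $BMO$, and that it does so for the whole family
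\begin{equation}
\rho_t+\grad\cdot(\rho V\rho)=\Delta A(\rho), \qquad x\in\Real^d,\quad d\geq 2. \label{def:Type1}
\end{equation}
Here $V$ is a linear operator which gains one derivative and $A$ is an arbitrary non-decreasing function, so that Patlak-Keller-Segel models with degenerate diffusion are included.
Their main result, \cite[Theorem 2]{AB}, builds on the $\dot H^{-1}$ estimates of \cite{BertozziBrandman10,BertozziSlepcev10,BRB10}, and our aim is to simplify its proof.
At little extra cost we also recover \cite[Theorem 3]{AB}, which concerns the SQG-type equations
\begin{equation}
\rho_t+V\rho\cdot\grad\rho=-\nu(-\Delta)^\gamma\rho, \qquad \nu\geq0,\quad 0<\gamma\leq1, \label{def:Type2}
\end{equation}
with $V$ divergence free and of order zero.
We do not revisit the results of \cite{AB} on bounded domains or on the stabilizing effect of dissipation.

The energy identity for the difference $w$ of two solutions to \eqref{def:Type1} is short, and we keep it.
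Most of the work in \cite{AB} lies in two other places, and we replace both.

The first is to show that $\phi=(-\Delta)^{-1}w$ is an admissible test function.
In \cite{AB} this takes several estimates on the Newtonian potential.
In the plane it also takes a bound on the first moment, a criterion for membership in the Hardy space $\mathcal H^1$, the duality of $\mathcal H^1$ and $BMO$, and a study of $\hat w$ at low frequencies.
We never construct $\phi$.
The flux of a weak solution is square integrable by definition, so integrating the equation in time already writes $w$ as the divergence of an $L^2$ field.
The gradient part $u$ of that field takes the place of $\grad\phi$, and the energy identity is the product rule in a Hilbert space.
This device is a relative of Oleinik's time-integrated test function for the porous medium equation (see \cite[Chapter 5]{VazquezPME}).

The second is to close the estimate when the coefficients are only in $BMO$.
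For this, \cite{AB} proves an $L^p$-$BMO$ interpolation inequality whose constant grows linearly in $p$ (compare \cite{KozonoWadade08}), by combining a Calder\'on-Zygmund decomposition with the John-Nirenberg and Hardy-Littlewood inequalities.
Together with $L^\infty$ bounds on $\grad\phi$ and the velocities, this yields a nonlinear differential inequality in which $p\to\infty$.
We keep all exponents fixed, cut the coefficient off at a large height, and use the linear Gr\"onwall inequality.
The part that is cut off is controlled by the one-line estimate \eqref{ineq:halve} below.
Neither of the two named inequalities is quoted, and no $L^\infty$ bound on the solutions or their velocities is used.
Apart from the basic calculus of Sobolev functions, we rely only on Lebesgue's differentiation theorem, Plancherel's theorem and the Sobolev embedding of $H^1$.

Truncation has been used in this subject before.
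Mucha and Rusin \cite{MuchaRusin08} and Rusin \cite{Rusin11} truncate the energy density, and apply a logarithmic inequality derived from $\mathcal H^1$-$BMO$ duality.
Closer to our argument, Colombo, Crippa and Spirito \cite[\S5]{CCS15} treat linear continuity equations with divergence in $BMO$ through the exponential decay of integrals over superlevel sets, which they take from the John-Nirenberg inequality.
There are also Lagrangian uniqueness proofs for unbounded densities, due to Crippa and Stefani \cite{CrippaStefani} in localized Yudovich spaces and to In, Kim, Kim and Lee \cite{IKKL26} in spaces that include $L^1\cap BMO$.
These concern inviscid, incompressible transport, and do not cover the diffusion or the general operators $V$ allowed in \eqref{def:Type1}.

\subsubsection*{Notation and Conventions}
\begin{definition}[Weak Solution to \eqref{def:Type1}] \label{def:weak}
We call $\rho$ a weak solution on $[0,T]$ if $\rho V\rho$ and $\grad A(\rho)$ lie in $L^2((0,T)\times\Real^d)$ and, in the sense of distributions,
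\[
\rho_t+\grad\cdot J=0,\qquad J:=\rho V\rho-\grad A(\rho).
\]
\end{definition}
The definition in \cite{AB} has the same two integrability requirements and a larger class of test functions, so every weak solution in that sense is one in ours.
Weak solutions to \eqref{def:Type2} are distribution solutions.

We write $\norm{f}_p$ for the norm of $L^p(\Real^d)$ and $L^2_tX$ for $L^2(0,T;X)$.
Further, $\norm{f}_{\dot H^{-1}}=\norm{\abs{\xi}^{-1}\hat f}_2$ with the unitary Fourier transform, $a_+=\max(a,0)$, and $f_Q$ is the average of $f$ over a cube $Q$.
The symbol $\lesssim$ hides a constant depending only on $d$, $V$ and the exponents.
For scalar, vector or matrix valued $f$ we use the seminorm
\[
\norm{f}_{BMO}=\sup_Q\frac1{\abs{Q}^2}\int_Q\int_Q\abs{f(x)-f(y)}\,dx\,dy,
\]
which lies between the usual one and its double.
It satisfies $\int_Q\abs{f-f_Q}\leq\abs{Q}\norm{f}_{BMO}$, and it does not increase when $f$ is replaced by a $1$-Lipschitz function of $f$, such as $(\abs f-\lambda)_+$.

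\section{Lemmas}
The first lemma contains everything we need to know about $BMO$.
Its statement is a global form of the theorem of John and Nirenberg \cite{JN61} and is not new.
The idea of proving exponential decay by comparing tails of $f$ goes back at least to Bennett, DeVore and Sharpley \cite{BDS81}; see also \cite{Aalto}.
In the form given here it takes one selection of Calder\'on-Zygmund cubes, at a fixed height.

\begin{lemma} \label{lem:tail}
Let $1\leq r\leq p<\infty$ with $p>1$, and suppose $\norm{f}_{BMO}+\norm{f}_r\leq M$.
There are constants $C,c>0$, depending only on $d$ and $p$, such that $\norm{f}_p\leq CM$ and
\begin{equation}
\norm{(\abs f-\lambda M)_+}_p\leq CMe^{-c\lambda}\qquad\text{for all }\lambda\geq1. \label{ineq:tail}
\end{equation}
\end{lemma}
\begin{proof}
By homogeneity take $M=1$, and put $L=2^{d+1}$.
Let $g\geq0$ be any integrable function with $\norm{g}_{BMO}\leq1$, and let $Q_j$ be the maximal dyadic cubes on which the average of $g$ exceeds $2$.
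They are disjoint, $g_{Q_j}\leq L$ by comparison with the parent cube, and $g\leq2$ a.e.\ outside their union by Lebesgue's theorem.
Hence
\begin{equation}
\int(g-L)_+\,dx\leq\sum_j\int_{Q_j}\abs{g-g_{Q_j}}\,dx\leq\sum_j\abs{Q_j}\leq\frac12\int g\,dx. \label{ineq:halve}
\end{equation}
The non-increasing function $m(\lambda)=\int(\abs f-\lambda)_+\,dx$ satisfies $m(1)\leq\int\abs f^r\,dx\leq1$.
For $\lambda\geq1$, \eqref{ineq:halve} with $g=(\abs f-\lambda)_+$ reads $m(\lambda+L)\leq m(\lambda)/2$.
Thus $m(\lambda)\leq4\cdot2^{-\lambda/L}$, and by Fubini's theorem
\[
\int(\abs f-\lambda)_+^p\,dx=p(p-1)\int_0^\infty s^{p-2}m(\lambda+s)\,ds\lesssim2^{-\lambda/L}.
\]
This is \eqref{ineq:tail}.
The bound on $\norm f_p$ follows, since $\abs f=\min(\abs f,1)+(\abs f-1)_+$ and $\min(\abs f,1)^p\leq\abs f^r$.
\end{proof}

The second lemma turns this decay into uniqueness.
A coefficient of size $\lambda$ amplifies errors at an exponential rate proportional to $\lambda$, and over a short time this cannot make up for an error of size $e^{-c\lambda}$.

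\begin{lemma} \label{lem:Gronwall}
Let $2<p<\infty$ and $\frac1p+\frac1q=\frac12$.
Suppose that $f\in L^2_t(BMO\cap L^p)$, that $u\in C([0,T];L^2)\cap L^2_tL^q$, and that for some constant $K$,
\begin{equation}
\norm{u(t)}_2^2\leq K\int_0^t\norm{fu}_2\norm{u}_2\,ds\qquad\text{for all }t\in[0,T]. \label{ineq:energy}
\end{equation}
Then $u\equiv0$.
\end{lemma}
\begin{proof}
Let $M(t)=\norm{f(t)}_{BMO}+\norm{f(t)}_p$ and $\lambda\geq1$.
Since $\abs f\leq\lambda M+(\abs f-\lambda M)_+$, H\"older's inequality and \eqref{ineq:tail} give
\[
\norm{fu}_2\leq\lambda M\norm u_2+Ce^{-c\lambda}M\norm u_q.
\]
The number $B=CK\int_0^TM\norm u_q\norm u_2\,ds$ is finite and independent of $\lambda$.
Suppose that $u$ vanishes on $[0,t_0]$, as it does for $t_0=0$.
For $t\geq t_0$ we then have $\norm{u(t)}_2^2\leq Be^{-c\lambda}+\lambda K\int_{t_0}^tM\norm u_2^2\,ds$, and so by Gr\"onwall's inequality
\[
\norm{u(t)}_2^2\leq B\exp\Big(-c\lambda+\lambda K\int_{t_0}^tM\,ds\Big).
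\]
Letting $\lambda\to\infty$ shows that $u(t)=0$ as long as $K\int_{t_0}^tM\,ds<c$.
As $M$ is integrable, finitely many such steps cover $[0,T]$.
\end{proof}

\section{Uniqueness for \eqref{def:Type1} and \eqref{def:Type2}}
The hypotheses on the linear operator $V$ in \eqref{def:Type1} are those of \cite{AB}.
\begin{itemize}
\item[\textbf{C1}] $V:L^r\to L^p$ is bounded when $1<r<p<\infty$ and $\frac1r=\frac1p+\frac1d$.
\item[\textbf{C2}] $\grad V$ is bounded on $BMO$, and on $L^p$ for all sufficiently large finite $p$.
\item[\textbf{C3}] $\norm{Vf}_2\lesssim\norm f_{\dot H^{-1}}$.
\end{itemize}

\begin{theorem}[Uniqueness in $\dot H^{-1}$] \label{thm:main}
Let $d\geq2$ and $1\leq p_0<2$, let $V$ satisfy \textbf{C1--C3}, and let $A:\Real\to\Real$ be non-decreasing.
If
\[
\rho_1,\rho_2\in L^2(0,T;BMO(\Real^d))\cap C([0,T];L^{p_0}(\Real^d))
\]
are weak solutions to \eqref{def:Type1} with $\rho_1(0)=\rho_2(0)$, then $\rho_1(t)=\rho_2(t)$ for all $t\in[0,T]$.
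\end{theorem}

\begin{remark}
This contains \cite[Theorem 2]{AB}.
There one has $p_0<2d/(d+2)$ if $d\geq3$, while if $d=2$ one has $p_0=1$ and $x\rho_i\in L^\infty_tL^1_x$.
It is also assumed there that $A\geq0$ and that the $L^p$ norm of $\grad V$ is $O(p)$.
\end{remark}

\begin{proof}
Fix $p>d$ so large that \textbf{C2} applies and that the exponent $r$ in \textbf{C1} exceeds $p_0$.
This is possible because $r\to d>p_0$ as $p\to\infty$.
Let $\frac1p+\frac1q=\frac12$, and note that $H^1\hookrightarrow L^q$ since $p>d$.
Put
\[
w=\rho_1-\rho_2,\qquad v=V\rho_1,\qquad f=\abs{\grad v}+\abs{\rho_2}.
\]
Lemma \ref{lem:tail} gives $\rho_i\in L^2_t(L^2\cap L^r\cap L^p)$.
Hence $v\in L^2_tW^{1,p}$ and $f\in L^2_t(BMO\cap L^p)$ by \textbf{C1} and \textbf{C2}.

\medskip\noindent\emph{The energy.}
Let $P$ be the orthogonal projection of $L^2(\Real^d;\Real^d)$ onto the closure of $\{\grad\psi:\psi\in C_c^\infty\}$.
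With $J_i\in L^2_tL^2$ the flux of $\rho_i$, define
\[
u(t)=\int_0^tP(J_1-J_2)\,ds.
\]
Since $w$ is continuous in time and $w(0)=0$, the equation says that for every $t$ and every $\psi\in C_c^\infty$,
\begin{equation}
\int w(t)\psi\,dx=\int_0^t\!\!\int(J_1-J_2)\cdot\grad\psi\,dx\,ds=\int u(t)\cdot\grad\psi\,dx. \label{eq:div}
\end{equation}
That is, $w=-\grad\cdot u$.
As $u$ is an $L^2$ limit of gradients, $\hat u(\xi)$ is parallel to $\xi$, and therefore $\abs{\hat w}=\abs\xi\abs{\hat u}$.
Thus
\begin{equation}
\partial_iu_j=\partial_ju_i,\qquad\norm w_{\dot H^{-1}}=\norm u_2,\qquad\norm{\grad u}_2=\norm w_2. \label{eq:u}
\end{equation}
In particular $u\in L^2_tH^1\subset L^2_tL^q$.
By construction $u$ is absolutely continuous with values in $L^2$, $u(0)=0$ and $Pu=u$.
Hence
\[
\frac12\norm{u(t)}_2^2=\int_0^t\!\!\int u\cdot(J_1-J_2)\,dx\,ds=\int_0^t(T_1+T_2+T_3)\,ds,
\]
where
\[
T_1=-\int u\cdot\grad\big(A(\rho_1)-A(\rho_2)\big)\,dx,\qquad T_2=\int w\,u\cdot v\,dx,\qquad T_3=\int\rho_2\,u\cdot Vw\,dx.
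\]
We estimate these terms at almost every fixed time.

\medskip\noindent\emph{Diffusion.}
We claim that $T_1\leq0$.
Since $w\in L^2$, \eqref{eq:div} extends to all $\psi\in H^1$, and the claim would follow from the choice $\psi=A(\rho_1)-A(\rho_2)$.
For general $A$ this function need not be in $L^2$, so we cut it off.
Let $I=[A(0-),A(0+)]$, which is a single point unless $A$ jumps at $0$.
Choose $\theta_n\in C_c(\Real\setminus I)$ with $0\leq\theta_n\leq1$ and $\theta_n\to1$ pointwise off $I$, and set
\[
A_n(s)=\int_{A(0)}^{A(s)}\theta_n(y)\,dy.
\]
Then $A_n$ is non-decreasing, bounded and zero near the origin, so $A_n(\rho_i)\in L^2$.
The chain rule gives $\grad A_n(\rho_i)=\theta_n(A(\rho_i))\grad A(\rho_i)$.
This tends to $\grad A(\rho_i)$ in $L^2$, because $A$ takes at most three values in $I$ and a weak gradient vanishes a.e.\ on each level set (see \cite[\S7.4]{GT} for this fact and for the chain rule).
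Therefore
\[
T_1=-\lim_{n\to\infty}\int(\rho_1-\rho_2)\big(A_n(\rho_1)-A_n(\rho_2)\big)\,dx\leq0.
\]

\medskip\noindent\emph{Transport.}
Since $u\in H^1$ and $\grad u$ is symmetric, $wu=\frac12\grad\abs u^2-\grad\cdot(u\otimes u)$.
Hence
\begin{equation}
T_2=\int\Big(\sum_{i,j}u_iu_j\,\partial_iv_j-\frac12\abs u^2\,\grad\cdot v\Big)dx. \label{eq:T2}
\end{equation}
Indeed, this holds with any $C_c^\infty$ field in place of $v$, and both sides are continuous in $v\in W^{1,p}$ because $w\in L^2$ and $u\in L^2\cap L^q$.
By \eqref{eq:T2} for $T_2$, and by \textbf{C3} and \eqref{eq:u} for $T_3$,
\[
\abs{T_2}\lesssim\int f\abs u^2\,dx\leq\norm{fu}_2\norm u_2,\qquad
\abs{T_3}\leq\norm{\rho_2u}_2\norm{Vw}_2\lesssim\norm{fu}_2\norm u_2.
\]
We have proved \eqref{ineq:energy}.
Lemma \ref{lem:Gronwall} gives $u\equiv0$, and then $w\equiv0$ by \eqref{eq:div}.
\end{proof}

\begin{remark}
It is noted in \cite{AB} that \textbf{C1} can be relaxed.
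Here it served only to justify \eqref{eq:T2}, and it can be dropped once the $V\rho_i$ are defined as locally integrable fields.
In that case $\grad v\in L^p$ with $p>d$, so $v$ is in $W^{1,p}_{loc}$ and grows at most linearly.
Apply \eqref{eq:T2} to $\chi(x/R)v(x)$, where $\chi\in C_c^\infty$ equals $1$ on the unit ball, and let $R\to\infty$.
The terms containing $\grad\chi$ are $O(\int_{\abs x\geq R}\abs u^2\,dx)$.
The left side converges because $w\,u\cdot v=u\cdot(\rho_1V\rho_1-\rho_2V\rho_2)-\rho_2u\cdot Vw$ is integrable.
\end{remark}

For \eqref{def:Type2} we apply Lemma \ref{lem:Gronwall} to the difference itself.
The following contains \cite[Theorem 3]{AB}, in which $V$ is also assumed to be bounded on $BMO$.

\begin{theorem}[Uniqueness in $L^2$] \label{thm:L2}
Let the linear operator $V$ be bounded on $L^s(\Real^d)$ for $2\leq s<\infty$, with $\grad\cdot Vg=0$ for all $g$, and let $1\leq p_0<\infty$.
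If $\rho_1,\rho_2\in C([0,T];L^2)$ are weak solutions to \eqref{def:Type2} with $\grad\rho_i\in L^2_t(BMO\cap L^{p_0})$ and $\rho_1(0)=\rho_2(0)$, then $\rho_1(t)=\rho_2(t)$ for all $t\in[0,T]$.
\end{theorem}
\begin{proof}
Let $p=\max(p_0,4)$ and $\frac1p+\frac1q=\frac12$, so that $2<q\leq p$.
By Lemma \ref{lem:tail}, $\grad\rho_i\in L^2_tL^p$.
Comparing $\rho_i$ with its mollification at unit scale gives $\norm{\rho_i}_p\lesssim\norm{\rho_i}_2+\norm{\grad\rho_i}_p$.
Hence $\rho_i\in L^2_tW^{1,p}$ and $\rho_i,V\rho_i\in L^2_tL^q$.
The difference $w=\rho_1-\rho_2$ therefore solves
\[
w_t+\nu(-\Delta)^\gamma w=-G,\qquad G=V\rho_1\cdot\grad w+Vw\cdot\grad\rho_2\in L^1(0,T;L^2).
\]
Mollify this equation in $x$, multiply by the mollified $w$, discard the non-negative dissipation, and remove the mollifier.
The result is
\[
\frac12\norm{w(t)}_2^2\leq-\int_0^t\!\!\int Gw\,dx\,ds.
\]
Now $\int V\rho_1\cdot\grad(w^2)\,dx=0$, because $V\rho_1\in L^q$ is divergence free and $w^2\in W^{1,q'}$, where $\frac1{q'}=\frac12+\frac1p$.
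What remains of $\int Gw\,dx$ is at most $\norm{w\grad\rho_2}_2\norm{Vw}_2\lesssim\norm{w\grad\rho_2}_2\norm w_2$ in absolute value.
Lemma \ref{lem:Gronwall}, with $u=w$ and $f=\abs{\grad\rho_2}$, gives $w\equiv0$.
\end{proof}

\end{document}
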